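\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Sublemma}[theorem]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\la}{\lambda}

\begin{document}
\title[Highly connected hyperplanes.]
{On highly connected hyperplanes in highly connected matroids.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35, 05C40}
\keywords{matroid, vertical connectivity, hyperplane, non-separating
cocircuit, chain theorem}

\begin{abstract}
We prove that, for all $q$ and $k$, every matroid of sufficiently high
vertical connectivity with no $U_{2,q+2}$-minor has a vertically
$k$-connected hyperplane. Moreover, every vertically $k$-connected
proper flat of large rank lies in such a hyperplane. In particular,
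Thomassen's theorem on non-separating cycles has an analogue for
matroids over every finite field. The connectivity required is
polynomial in $q$ and $k$, and for Tutte connectivity $6(q+1)k$
suffices. More generally, the highly connected members of a
minor-closed class have highly connected proper flats of bounded
codimension if and only if the class omits a uniform matroid.
\end{abstract}
\maketitle

\section{Introduction.}

An induction on the rank of a matroid usually takes one of two steps:
it contracts an element, or it restricts to a hyperplane. In both
cases one wants the smaller matroid to remain well connected. The
first step is the subject of chain theorems and splitter theorems. For
instance, Hall~\cite{hall} showed that, outside one family of
cographic matroids, every hyperplane of a 3-connected matroid contains
an element whose contraction is 3-connected after simplification, and
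Hall and Mayhew~\cite{hallmayhew} studied the corresponding problem
for cocircuits.

Much less is known about the second step, although it is the matroid
counterpart of deleting a vertex from a graph. Contracting an element
lowers the vertical connectivity by at most one. Passing to a
hyperplane deletes a cocircuit, which can be arbitrarily large, and it
is not clear that any amount of connectivity will survive this.
Sometimes none does. The uniform matroid $U_{n,2n}$ is vertically
$n$-connected, yet all of its proper flats are independent.

The known positive results are of two kinds. The first kind finds a
hyperplane that is connected. Tutte~\cite{tutte} proved that the
non-separating induced cycles of a 3-connected graph generate its
cycle space. Bixby and Cunningham~\cite{bixcun} extended this to the
cocircuits with connected complement in a 3-connected binary matroid.
Kelmans~\cite{kelmans} and Seymour (see~\cite{oxleysingh}) showed that
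a simple, cosimple, connected binary matroid has a connected
hyperplane. McNulty and Wu~\cite{mcnultywu} strengthened their result,
and Oxley and Singh~\cite{oxleysingh} proved a ternary analogue. The
second kind keeps higher connectivity, but only for graphs. The
central result here is Thomassen's theorem~\cite{thomassen} that every
$(k+3)$-connected graph $G$ has an induced cycle $C$ such that
$G-V(C)$ is $k$-connected. For graphs of large girth this is in effect
a statement about the hyperplanes of the bond matroid; see also
Egawa~\cite{egawa}. We know of no earlier result that guarantees even
a 3-connected hyperplane in a highly connected binary matroid.

We show that highly connected hyperplanes exist, for every order of
connectivity, as soon as one line is excluded as a minor. This covers
the matroids representable over any fixed finite field. A set $F$ in a
matroid $M$ is called (vertically) $k$-connected if $M|F$ is.

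\begin{theorem}\label{hyperplane}
For all integers $q,k\geq 2$ there is an integer
$f=O(q^4k^2\log^4(qk))$ such that every vertically $f$-connected
matroid with no $U_{2,q+2}$-minor has a vertically $k$-connected
hyperplane. Moreover, each of its vertically $k$-connected proper
flats of rank at least $f$ is contained in such a hyperplane.
\end{theorem}

The first assertion is a chain theorem for flats, and the second is
the matching splitter theorem. The matroids $U_{n,2n}$ with
$2n\leq q+1$ show that $f$ must grow with $q$. The second assertion
needs some hypothesis on the flat, since even a single element cannot
be prescribed. To see this, let $n\geq 6$ be even, and extend the
binary incidence matrix of $K_n$ by an all-ones column $e$. The
resulting matroid is vertically $(n-1)$-connected. A hyperplane
containing $e$ consists of $e$ and the edges of two vertex-disjoint
cliques of even order that cover the vertices. The smaller clique
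together with $e$ is one side of a vertical 2-separation of this
hyperplane.

Theorem~\ref{hyperplane} is the case $(a,b)=(1,q+2)$ of our main
theorem. The \textit{codimension} of a set $F$ in $M$ is $r(M)-r(F)$.

\begin{theorem}\label{main}
Let $a\geq 1$, $b\geq a+2$ and $k\geq 2$ be integers, and let
$\tau=\binom{b-1}{a}$. There is an integer
$f=O(a^2\tau^4k^2\log^4(\tau k))$ such that every vertically
$f$-connected matroid with no $U_{a+1,b}$-minor has a vertically
$k$-connected proper flat of codimension at most $a$. Moreover, each
of its vertically $k$-connected proper flats of rank at least $f$ is
contained in such a flat.
\end{theorem}

No representability is assumed. It follows that uniform matroids are
the only obstruction, in the following sense.

\begin{corollary}\label{classes}
The following are equivalent for a minor-closed class $\mathcal{M}$ of
matroids.
\begin{itemize}
\item[(i)] Some uniform matroid is not in $\mathcal{M}$.
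\item[(ii)] There is an integer $a$ such that, for every $k\geq 2$,
each member of $\mathcal{M}$ of sufficiently high vertical
connectivity has a vertically $k$-connected proper flat of codimension
at most $a$.
\end{itemize}
\end{corollary}

For Tutte connectivity, the first part of our argument already gives a
bound that is linear in $k$.

\begin{theorem}\label{linear}
Let $a$, $b$, $k$ and $\tau$ be as in Theorem~\ref{main}, and let
$f=6a\tau k$. Every $f$-connected matroid with at least $2f$ elements
and no $U_{a+1,b}$-minor has a $k$-connected proper flat of
codimension at most $a$. Moreover, each of its $k$-connected proper
flats of rank at least $f$ is contained in such a flat.
\end{theorem}

For example, by duality, every $18k$-connected binary matroid $M$ with
at least $36k$ elements has a circuit $C$ such that $M/C$ is
$k$-connected. For cycle matroids this gives Thomassen's theorem with
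a worse linear bound, since a graph with a short cycle needs no
argument. We do not know whether the bound in Theorem~\ref{main} can
also be made linear in $k$, or whether the flat can always be taken to
be a hyperplane when $a>1$.

Our starting point is borrowed from graphs. Thomassen's proof
contracts edges until a short cycle appears. Dually, we delete
elements until a cocircuit of bounded rank appears, and we locate it
by uncrossing in the manner of Halin~\cite{halin} and
Mader~\cite{mader}. Matroid versions of Halin's theorem are studied
in~\cite{oxleywalsh,reidwuzhou}. To select a hyperplane we use the
averaging step behind the Griesmer bound~\cite{griesmer}, together
with a covering lemma of Geelen and Kabell~\cite{geelenkabell}.

The remaining difficulty is that a set of bounded rank may be very
dense. We overcome it by repeatedly changing the flat until it has no
cocircuit of small rank. A potential function, described in
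Lemma~\ref{potential}, bounds the number of changes by a power of the
logarithm of the rank of the original cocircuit, whatever the size of
that cocircuit. The lemma holds in every matroid and may have other
uses.

Section~2 collects elementary facts about connectivity. Section~3
contains the three main lemmas, and Section~4 deduces the results
above from them. Matroids are finite, and undefined terminology
follows Oxley~\cite{oxley}.

\section{Preliminaries.}

In this section we fix notation and record some simple properties of
the rank function. Throughout the paper, $a\geq 1$, $b\geq a+2$ and
$k\geq 2$ are integers, and $\tau=\binom{b-1}{a}$. Note that
$\tau\geq a+1\geq 2$.

Let $M$ be a matroid on $E$. For $X,Y\subseteq E$, we write
\begin{align*}
\sqcap(X,Y)&=r(X)+r(Y)-r(X\cup Y), & \la(X)&=\sqcap(X,E-X),\\
r(X\mid Y)&=r(X\cup Y)-r(Y), & \delta(X)&=r(M)-r(E-X).
\end{align*}
The function $\la$ is symmetric and submodular. The quantity
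$r(X\mid Y)$ is subadditive in $X$ and does not increase when $Y$
grows. The function $\delta$ is monotone, and $\delta(X)>0$ exactly
when $X$ contains a cocircuit. We often use the identity
\begin{equation}\label{rld}
r(X)=\la(X)+\delta(X).
\end{equation}

A \textit{vertical $j$-separation} is a partition $(X,Y)$ of $E$ with
$\la(X)<j$ and $r(X),r(Y)\geq j$. The matroid $M$ is
\textit{vertically $k$-connected} if $r(M)\geq k$ and $M$ has no
vertical $j$-separation with $j<k$. By~\eqref{rld}, an equivalent
condition is that $r(M)\geq k$ and $\sqcap(X,Y)\geq k-1$ for every
partition $(X,Y)$ of $E$ into two non-spanning sets.

The first lemma is standard; see~\cite[Section~8.2]{oxley}.

\begin{lemma}\label{monotone}
If $X'\subseteq X$ and $Y'\subseteq Y$, then
$\sqcap(X',Y')\leq\sqcap(X,Y)$.
\end{lemma}

It implies that we may look for highly connected sets in a spanning
restriction and take closures afterwards.

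\begin{lemma}\label{closure}
If $F$ is vertically $k$-connected, then so is $\cl(F)$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a partition of $\cl(F)$ with $r(X),r(Y)<r(F)$. Neither
$X\cap F$ nor $Y\cap F$ spans $F$, so
$\sqcap(X,Y)\geq\sqcap(X\cap F,Y\cap F)\geq k-1$.
\end{proof}

The next lemma says how we shrink a set that is not yet vertically
$k$-connected.

\begin{lemma}\label{cut}
Let $R\subseteq F\subseteq E$, where $R$ is empty or vertically
$k$-connected. Suppose that $r(F)\geq k$ and that $F$ is not
vertically $k$-connected. Then $F$ has a partition $(Y,Z)$ such that
$R\subseteq Z$, $r(Z)<r(F)$ and $\sqcap(Y,Z)\leq k-2$, and such that
$r(Z)\geq r(F)/2$ if $R$ is empty.
\end{lemma}

\begin{proof}
There is a partition $(Y,Z)$ of $F$ with $r(Y),r(Z)<r(F)$ and
$\sqcap(Y,Z)\leq k-2$. If $R$ is empty, label the parts so that
$r(Z)\geq r(Y)$. Otherwise $\sqcap(Y\cap R,Z\cap R)\leq k-2$ by
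Lemma~\ref{monotone}, so we may assume that $Z\cap R$ spans $R$.
Moving $Y\cap R$ into $Z$ increases neither $r(Y)$ nor $r(Z)$.
\end{proof}

The excluded uniform minor is used only through the following
observation from~\cite{geelenkabell}.

\begin{lemma}\label{cover}
Suppose that $M$ has no $U_{a+1,b}$-minor, and let $F$ be a set of
codimension $a+1$. Then $E$ is the union of $\tau$ hyperplanes, not
necessarily distinct, each containing $F$.
\end{lemma}

\begin{proof}
Extend a basis of $M/F$ to a maximal set $U$ such that $(M/F)|U$ is
uniform. Then $|U|\leq b-1$. By maximality, every element of $M/F$ is
spanned by some $a$-element subset of $U$.
\end{proof}

We next compare the separations of a restriction with those of the
whole matroid.

\begin{lemma}\label{compare}
Suppose that $E=F\cup X$, and let $(Y,Z)$ be a partition of $F$. Then
\begin{itemize}
\item[(i)] $\la(Y\cup X)\leq\sqcap(Y,Z)+r(X)-r(X\cap Y)$, and
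\item[(ii)] $\la(Y\cup X)+\la(Z\cup X)\leq
2\sqcap(Y,Z)+\la(X)+r(X)-r(X\cap F)$.
\end{itemize}
\end{lemma}

\begin{proof}
The complement of $Y\cup X$ is $Z-X$, so submodularity gives
\[
\la(Y\cup X)\leq r(Y)+r(X)-r(X\cap Y)+r(Z-X)-r(M).
\]
Since $r(Y)+r(Z)-r(M)\leq\sqcap(Y,Z)$, this proves (i). Adding the
same inequality with $Y$ and $Z$ interchanged shows that the left side
of (ii) is at most
\[
\sqcap(Y,Z)+2r(X)-r(X\cap Y)-r(X\cap Z)+r(Y-X)+r(Z-X)-r(M).
\]
Now $r(X\cap Y)+r(X\cap Z)\geq r(X\cap F)$, while
$r(Y-X)+r(Z-X)\leq\sqcap(Y,Z)+r(E-X)$ by Lemma~\ref{monotone}. This
proves (ii).
\end{proof}

Lastly, we recall how the two kinds of connectivity are related.

\begin{lemma}\label{tuttevertical}
\begin{itemize}
\item[(i)] If $f\geq 3$ and $M$ is $f$-connected with at least $2f$
elements, then every circuit of $M$ has at least $f$ elements and $M$
is vertically $(f-1)$-connected.
\item[(ii)] If $r(M)\geq k$ and every circuit of $M$ has at least $k$
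elements, then $M$ is $k$-connected if and only if it is vertically
$k$-connected.
\end{itemize}
\end{lemma}

\begin{proof}
Every vertical $j$-separation is a $j$-separation. In (i), a circuit
with $j<f$ elements would be one side of a $j$-separation. Hence there
is no such circuit, and so $r(M)\geq f-1$. In (ii), for $j<k$, a set
with at least $j$ elements has rank at least $j$, so every
$j$-separation is vertical.
\end{proof}

\section{The main lemmas.}

This section proves three lemmas. The first finds a hyperplane whose
complement lies in a set of bounded rank. The second extracts a
vertically $k$-connected set from a set that has no cocircuit of small
rank. The third will be used to get rid of such cocircuits.

In the first two lemmas, $R$ is a set that we wish to keep. The case
$R=\emptyset$ produces an initial highly connected flat, and the case
$R\neq\emptyset$ enlarges one that we already have.

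\begin{lemma}\label{thin}
Let $K\geq d\geq 2$ be integers, and let $M$ be a vertically
$(4K+4a)$-connected matroid with no $U_{a+1,b}$-minor. Let
$R\subseteq E(M)$ be empty or satisfy $K+a\leq r(R)<r(M)-a$. Then $M$
has a spanning restriction $N$, with ground set $E\supseteq R$, in
which the following hold.
\begin{itemize}
\item[(i)] If $Y\subseteq E-R$ satisfies $r(E-Y)\geq K+a$ and
$\la(Y)<K$, then $\delta(Y)\leq a$, and hence $r(Y)<K+a$.
\item[(ii)] Every cocircuit disjoint from $R$ has rank at least $d$.
\item[(iii)] There are a hyperplane $H$ and a set $X$ with
$E-H\subseteq X\subseteq E-R$ such that $\la(X)\leq K$,
$r(X)\leq 2K+2a+1$, and
\[
r(X)-r(X\cap H)\leq\max\{d,\ (1-1/\tau)(K+a+1)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Consider the spanning restrictions of $M$ that contain $R$, satisfy
(ii), and have the following property.
\begin{itemize}
\item[($*$)] Every partition $(P,Q)$ of the ground set with
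$R\subseteq Q$ and $r(P),r(Q)<r(M)-a$ has $\sqcap(P,Q)\geq K$.
\end{itemize}
The matroid $M$ is one of them. Indeed, ($*$) is immediate, and a
cocircuit $C$ of $M$ is either spanning or has
$r(C)\geq\la_M(C)\geq K$. Choose such a restriction $N$ whose ground
set $E$ is minimal. From now on, $\la$ and $\delta$ refer to $N$.

For (i), suppose that $\delta(Y)>a$. Since $\la(Y)<K$, property ($*$)
forces $r(Y)\geq r(M)-a$. But then $\la(Y)\geq r(E-Y)-a\geq K$, a
contradiction. So $\delta(Y)\leq a$, and $r(Y)<K+a$ by~\eqref{rld}.

It remains to prove (iii). If some cocircuit $C$ disjoint from $R$ has
rank exactly $d$, take $X=C$ and $H=E-C$. So assume that all such
cocircuits have rank greater than $d$. For each $e\in E-R$, the
matroid $N\ba e$ is then spanning and satisfies (ii), and so it fails
($*$). Hence $E-\{e\}$ has a partition $(P_e,Q_e)$ with
$R\subseteq Q_e$, with $r(P_e),r(Q_e)<r(M)-a$, and with
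$\sqcap(P_e,Q_e)<K$. In particular,
\[
\la(P_e)\leq K\quad\text{and}\quad\la(Q_e)\leq K.
\]
When $R$ is empty, the roles of $P_e$ and $Q_e$ may be interchanged.

Call a set $X\subseteq E-R$ \textit{tight} if $\la(X)\leq K$ and
$\delta(X)>a$. Each set $P_e\cup\{e\}$ is tight.

\begin{sublemma}\label{smalltight}
Some tight set has rank at most $2K+2a+1$.
\end{sublemma}

\begin{proof}
Choose $g\in E-R$. If $R$ is empty, we may assume that
$r(Q_g)\geq r(M)/2\geq 2K+2a$. Let $X$ be a minimal tight subset of
$P_g\cup\{g\}$. By minimality and~\eqref{rld}, every proper subset
$X'$ of $X$ with $\la(X')\leq K$ has $r(X')\leq K+a$.

Choose $e\in X$, and write $(P,Q)$ for $(P_e,Q_e)$. We may assume that
$r(Q-X)\geq K+a$. If $R$ is non-empty, this holds because
$R\subseteq Q-X$. If $R$ is empty, then
$r(P-X)+r(Q-X)\geq r(E-X)\geq 2K+2a$, and we interchange $P$ and $Q$
if necessary.

The set $X\cup P$ has complement $Q-X$, and $\delta(X\cup P)>a$. Thus
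$\la(X\cup P)\geq K$ by (i). Submodularity gives
$\la(X\cap P)\leq K$. Since $e\notin P$, it follows that
$r(X\cap P)\leq K+a$.

If $\la(X\cup Q)\geq K$, then $r(X\cap Q)\leq K+a$ in the same way,
and so $r(X)\leq 2K+2a+1$. Otherwise $\la(P-X)=\la(X\cup Q)<K$, and
(i) gives $r(P-X)<K+a$. In this case the tight set $P\cup\{e\}$ has
rank at most $2K+2a$.
\end{proof}

Let $X$ be a set given by Sublemma~\ref{smalltight}, and let $B$ be a
basis of $X$. As $B\cup(E-X)$ is spanning, there is a set
$I\subseteq B$ of size $\delta(X)-a-1$ such that $I\cup(E-X)$ has
codimension $a+1$. By~\eqref{rld}, we have
$|B-I|=\la(X)+a+1\leq K+a+1$. By Lemma~\ref{cover}, some hyperplane
$H$ of $N$ contains $I\cup(E-X)$ and at least $|B-I|/\tau$ elements of
$B-I$. Therefore
\[
r(X)-r(X\cap H)\leq|B-H|\leq(1-1/\tau)(K+a+1).\qedhere
\]
\end{proof}

Suppose that we shrink a set by applying Lemma~\ref{cut} repeatedly.
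Each application might create new separations, until nothing is left.
The next lemma gives conditions under which the process stops early.
It will be essential that $J$ has the order of only $k\sqrt{T}$.

\begin{lemma}\label{peel}
Let $m$ be a positive integer, and put $T=k^2m^2$ and $J=2k^2m$. Let
$R\subseteq F$ be sets in a matroid $N$ such that either $R$ is
vertically $k$-connected, or $R$ is empty and $r(F)>3T$. Suppose that
\begin{itemize}
\item[(i)] every cocircuit of $N|F$ disjoint from $R$ has rank greater
than $J$, and
\item[(ii)] $r(Y)\leq T$ for every partition $(Y,Z)$ of $F$ such that
$R\subseteq Z$, $\sqcap(Y,Z)<J$, and either $R\neq\emptyset$ or
$r(Z)>T$.
\end{itemize}
Then $F$ has a partition $(Y,Z)$ such that $R\subseteq Z$,
$\sqcap(Y,Z)<J$, $r(Y)\leq T$, and $Z$ is vertically $k$-connected.
\end{lemma}

\begin{proof}
Put $F_0=F$. As long as $F_{i-1}$ has rank at least $k$ and is not
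vertically $k$-connected, let $(Y_i,F_i)$ be a partition of $F_{i-1}$
given by Lemma~\ref{cut}. Put $d_i=r(F_{i-1})-r(F_i)$. Then
\begin{equation}\label{step}
d_i\geq 1\quad\text{and}\quad r(Y_i)\leq d_i+k-2.
\end{equation}

\begin{sublemma}\label{early}
If $F_s$ is defined and $s\leq(k+1)m$, then $\sqcap(F-F_s,F_s)<J$,
$r(F-F_s)\leq T$, and $r(F_s)\geq k$.
\end{sublemma}

\begin{proof}
This is clear for $s=0$, and we proceed by induction.
Summing~\eqref{step} gives $\sqcap(F-F_s,F_s)\leq s(k-2)<J$. If $R$ is
non-empty, then $r(F_s)\geq r(R)\geq k$. If $R$ is empty, then
$r(F_{s-1})\geq r(F)-T>2T$, and so $r(F_s)>T\geq k$. In both cases
(ii) gives $r(F-F_s)\leq T$.
\end{proof}

If the process ends at $F_s$ with $s<(k+1)m$, then $(F-F_s,F_s)$ is
the required partition. Suppose instead that $F_s$ is defined for
$s=(k+1)m$. Call an index $i\leq s$ \textit{large} if $d_i>k^2m$, and
\textit{small} otherwise. By Sublemma~\ref{early},
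\[
d_1+\dots+d_s=r(F)-r(F_s)\leq T.
\]
So at most $m$ indices are large, and at least $km$ are small.

Let $u$ be least such that the sum $\sigma$ of the $d_i$ over the
small indices $i\leq u$ is at least $km$. There are at most $km$ such
indices, and $\sigma\leq km+k^2m$. Let $S$ be the union of the
corresponding sets $Y_i$. By~\eqref{step},
\[
r(S)\leq\sigma+(k-2)km\leq J.
\]
The set $F-S$ is the union of $F_u$ and the sets $Y_i$ with $i\leq u$
large. Using~\eqref{step} again, we find that
\[
r(F-S)\leq r(F)-\sigma+(k-2)m<r(F).
\]
Hence $S$ contains a cocircuit of $N|F$. Since $S$ is disjoint from
$R$, this contradicts (i).
\end{proof}

We shall arrange condition (i) of Lemma~\ref{peel} by removing
cocircuits of small rank from a hyperplane, and then moving to one of
the $\tau$ hyperplanes supplied by Lemma~\ref{cover}. At each move we
could capture a proportion $1/\tau$ of the uncaptured elements of the
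original cocircuit $S$. However, $|S|$ may be exponential in $r(S)$,
and then counting elements would allow too many moves. The next lemma
replaces cardinality by a measure that is only quasi-polynomial in
$r(S)$. In its application, $F$ is the current hyperplane and $A$ is
the closure of all the elements removed so far.

\begin{lemma}\label{potential}
Let $N$ be a matroid, let $\rho$ be a positive integer, and let
$S\subseteq E(N)$ have rank at most $\rho$. Put $w=2\tau^2\rho^2$.
There is a function $\Phi$ from ordered pairs of flats of $N$ to
non-negative integers such that the following hold for all flats $F$
and $A$.
\begin{itemize}
\item[(i)] $\Phi(F,A)\leq w^{2+\log_2\rho}$.
\item[(ii)] If $\Phi(F,A)=0$, then $S\subseteq F\cup A$.
\item[(iii)] Let $A'\supseteq A$ be a flat, and let $H_1,\dots,H_\tau$
be flats with union $E(N)$, each containing $F-A'$. Then, for some
$j$,
\[
\Phi(H_j,A')\leq\Bigl(1-\frac{1}{2\tau}\Bigr)\Phi(F,A).
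\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be a set and let $i\geq 0$ be an integer. A set $L$ is
\textit{$(B,i)$-light} if $r(L\mid B)<2^{i-1}$. A set $Z$ is
\textit{$(B,i)$-robust} if $Z\subseteq\cl(Z-L)$ for every
$(B,i)$-light set $L$. The empty set is $(B,i)$-robust, and so is any
union of $(B,i)$-robust sets.

A \textit{packet} for $(F,A)$ is a tuple $(P,Z,B,i)$ such that
\[
P\subseteq S,\qquad Z\subseteq S\cap F,\qquad B\subseteq A,\qquad
r(P\cup Z\mid B)<2^i,
\]
and $Z$ is $(B,i)$-robust. The packet \textit{covers} the elements of
$P$, and its \textit{weight} is $w^i\,r(P\mid Z)$. Define $\Phi(F,A)$
to be the least total weight of a finite family of packets for $(F,A)$
that covers $S-(F\cup A)$.

The single packet $(S,\emptyset,\emptyset,\lfloor\log_2\rho\rfloor+1)$
proves (i). A packet of weight zero has
$P\subseteq\cl(Z)\subseteq F$, which proves (ii).

For (iii), take a family attaining $\Phi(F,A)$. We may discard packets
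of weight zero. We may also discard packets with $i=0$, as these have
$P\subseteq\cl(B)\subseteq A$. Since $F\cup A\subseteq H_j\cup A'$ for
every $j$, it is enough to prove the following for each remaining
packet, then sum over the family and choose the best $j$.

\begin{sublemma}
Let $(P,Z,B,i)$ be a packet for $(F,A)$ with $i\geq 1$ and with weight
$\omega>0$. For each $j$ there is a family of packets for $(H_j,A')$
covering $P$, such that the average of the total weights of these
$\tau$ families is at most $(1-\frac{1}{2\tau})\omega$.
\end{sublemma}

\begin{proof}
Here ``light'' and ``robust'' refer to $(B,i)$. Since
$\omega\geq w^i$, we have
\begin{equation}\label{cheap}
\tau\rho^2w^{i-1}\leq\frac{\omega}{2\tau}.
\end{equation}
Put $L_0=(P\cup Z)\cap A'$. Suppose first that $L_0$ is not light. As
$B\cup L_0\subseteq A'$,
\[
r(P\mid A')\leq r(P\cup Z\mid B\cup L_0)
=r(P\cup Z\mid B)-r(L_0\mid B)<2^{i-1}.
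\]
Thus $(P,\emptyset,A',i-1)$ is a packet for every $(H_j,A')$. Its
weight is at most $\rho w^{i-1}$, which is small enough
by~\eqref{cheap}.

Now suppose that $L_0$ is light. Then $Z\subseteq\cl(Z-A')$ by
robustness. Since $Z-A'\subseteq F-A'$, it follows that
$Z\subseteq H_j$ for every $j$.

Starting from $P\cap H_j$, repeatedly delete a light subset whose
deletion lowers the rank. After at most $\rho$ deletions we reach a
robust set $Z_j$, possibly empty. Do this for every $j$, and put
$P'=Z_1\cup\dots\cup Z_\tau$. The flats $H_j$ cover $P$, so $P$ is the
union of $P'$ and at most $\tau\rho$ light sets $L$. Each of these
gives a packet $(L,\emptyset,B,i-1)$ for every $(H_j,A')$.
By~\eqref{cheap}, these packets have total weight at most
$\omega/(2\tau)$.

Complete the $j$th family by adding $(P',Z\cup Z_j,B,i)$. This is a
packet for $(H_j,A')$, because $Z\cup Z_j$ is a robust subset of
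$S\cap H_j$ and $P'\cup Z\cup Z_j\subseteq P\cup Z$. Its weight is
\[
w^i\bigl(r(P'\mid Z)-r(Z_j\mid Z)\bigr).
\]
By subadditivity, $\sum_j r(Z_j\mid Z)\geq r(P'\mid Z)$. The average
of these weights is therefore at most
$(1-\frac{1}{\tau})w^i\,r(P'\mid Z)\leq(1-\frac{1}{\tau})\omega$.
Adding $\omega/(2\tau)$ gives the required bound.
\end{proof}

This proves (iii), and hence the lemma.
\end{proof}

\section{Proofs of the main theorems.}

We start with Theorem~\ref{linear}. Of the three lemmas in Section~3,
it needs only the first.

\begin{proof}[Proof of Theorem~\ref{linear}]
Put $K=a\tau k$, so that $f=6K$ and $K\geq 4a$. Let $M$ be the given
matroid. Let $R$ be empty for the first assertion, and let it be the
given flat for the second. We may assume that $r(R)<r(M)-a$. By
Lemma~\ref{tuttevertical}, the circuits of $M$ have at least $6K$
elements, $M$ is vertically $(4K+4a)$-connected, and $R$ is empty or
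vertically $k$-connected.

Apply Lemma~\ref{thin} with $d=2$ to obtain $N$, $E$, $H$ and $X$, and
compute $\la$ and $\delta$ in $N$. Since $r(X)\leq 3K$, the set $X$ is
independent. Hence
\[
\la(E-H)=|X-H|-1\leq(1-1/\tau)(K+a+1)-1<K-a(k-1).
\]

Put $F_0=H$. As long as $F_{i-1}$ has codimension at most $a$ and is
not vertically $k$-connected, let $(Y_i,F_i)$ be a partition of
$F_{i-1}$ given by Lemma~\ref{cut}. The codimension rises at each
step, so the process ends at some $F_s$ with $s\leq a$. As
$r(E-F_i)\leq r(E-F_{i-1})+r(Y_i)$, we have
\[
\la(E-F_i)\leq\la(E-F_{i-1})+\sqcap(Y_i,F_i)\leq\la(E-F_{i-1})+k-2.
\]
Thus $\la(E-F_s)<K$. Moreover $r(F_s)\geq K+a$. If $R$ is non-empty,
this holds because $R\subseteq F_s$. If $R$ is empty, it holds because
$r(F_s)\geq(r(M)-a)/2$. Lemma~\ref{thin}(i) now shows that
$\delta(E-F_s)\leq a$, so $F_s$ has codimension at most $a$. The
process must therefore have ended because $F_s$ is vertically
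$k$-connected. By Lemmas~\ref{closure} and~\ref{tuttevertical}, the
flat $\cl_M(F_s)$ is as required.
\end{proof}

We turn to Theorem~\ref{main}, beginning with the constants. For a
positive integer $t$, put
\[
K=k^2t^2,\qquad\rho=3K,\qquad
n=\bigl\lceil 2\tau(2+\log_2\rho)\ln(2\tau^2\rho^2)\bigr\rceil.
\]
As $n=O(\tau\log^2(\tau kt))$ and $a<\tau$, we can fix
$t=O(a\tau^2\log^2(\tau k))$ such that $t\geq 24a\tau n$. Now put
\[
T=4K,\qquad J=4k^2t,\qquad\Delta=anJ.
\]
These values of $T$ and $J$ are those of Lemma~\ref{peel} with $m=2t$.
Our choices ensure that
\begin{equation}\label{constants}
J\leq\Delta,\qquad 3a+1\leq\Delta,\qquad 6\Delta\leq K/\tau.
\end{equation}

The theorem follows by repeated use of the next lemma.

\begin{lemma}\label{grow}
Let $M$ be a vertically $13K$-connected matroid with no
$U_{a+1,b}$-minor. Let $R$ be empty, or be a vertically $k$-connected
flat with $K+a\leq r(R)<r(M)-a$. Then $M$ has a vertically
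$k$-connected proper flat of rank at least $K+a$ that properly
contains $R$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{thin} with $d=\lceil K/2\rceil$. Let $N$ be the
resulting restriction, let $E$ be its ground set, and let $H_0$ and
$X_0$ be the hyperplane and the set from part (iii). Unless stated
otherwise, we work in $N$. By~\eqref{constants}, and since
$\tau\geq 2$,
\begin{equation}\label{start}
r(X_0)-r(X_0\cap H_0)\leq K-K/\tau+a+1\leq K-5\Delta.
\end{equation}

\begin{sublemma}\label{clean}
There are a proper flat $F\supseteq R$ of codimension at most $a$, and
a set $W\subseteq E-R$ with $r(W)\leq\Delta$ and $H_0-W\subseteq F$,
such that every cocircuit of $N|F$ disjoint from $R$ has rank greater
than $J$.
\end{sublemma}

\begin{proof}
Assume that no such pair $(F,W)$ exists. The set $S=E-H_0$ lies in
$X_0$, so its rank is at most $\rho$. Let $\Phi$ be the function given
by Lemma~\ref{potential} for $S$. Starting from $H_0$ and
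$W_0=\emptyset$, we construct hyperplanes $H_i\supseteq R$ and sets
$W_i\subseteq E-R$, for $i\leq n$, such that $r(W_i)\leq iaJ$,
$H_0-W_i\subseteq H_i$, and
\[
\Phi(H_i,\cl(W_i))\leq\Bigl(1-\frac{1}{2\tau}\Bigr)^i
\Phi(H_0,\cl(W_0)).
\]

Suppose that $H_i$ and $W_i$ have been constructed, with $i<n$.
Starting from the flat $H_i$, perform the following operation $a$
times: delete a cocircuit of the restriction to the current flat that
is disjoint from $R$ and has rank at most $J$. Each operation gives a
flat containing $R$ whose rank is one less. The required cocircuit
always exists. Otherwise the current flat, which has codimension at
most $a$, could serve as $F$, with $W$ the union of $W_i$ and the
cocircuits deleted so far.

Let $W_{i+1}$ be the union of $W_i$ and the $a$ deleted cocircuits.
The flat that remains has codimension $a+1$, and it contains $R$ and
$H_i-W_{i+1}$. By Lemma~\ref{cover}, $E$ is the union of $\tau$
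hyperplanes containing this flat. Lemma~\ref{potential}(iii), applied
with $A'=\cl(W_{i+1})$, shows that one of them can be taken as
$H_{i+1}$. This completes the construction.

By Lemma~\ref{potential}(i) and the choice of $n$, we have
$\Phi(H_n,\cl(W_n))<1$. Hence $E-H_0\subseteq H_n\cup\cl(W_n)$ by
Lemma~\ref{potential}(ii). We also have $H_0\subseteq H_n\cup W_n$, so
the cocircuit $E-H_n$ lies in $\cl(W_n)$. This cocircuit is disjoint
from $R$ and has rank at most $\Delta<d$, contrary to
Lemma~\ref{thin}(ii).
\end{proof}

Take $F$ and $W$ as in Sublemma~\ref{clean}, and put $X=X_0\cup W$.
Then $E=F\cup X$ and $X\cap R=\emptyset$. Adding $W$ to $X_0$ raises
both $r$ and $\la$ by at most $\Delta$. Also $X\cap F$ contains
$(X_0\cap H_0)-W$, so $r(X\cap F)\geq r(X_0\cap H_0)-\Delta$. Together
with~\eqref{constants} and~\eqref{start}, this gives
\begin{equation}\label{finish}
\la(X)\leq K+\Delta,\qquad r(X)\leq 3K-a,\qquad
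r(X)-r(X\cap F)\leq K-3\Delta.
\end{equation}

\begin{sublemma}\label{sides}
Let $(Y,Z)$ be a partition of $F$ such that $R\subseteq Z$,
$\sqcap(Y,Z)<J$, and either $R\neq\emptyset$ or $r(Z)>T$. Then
$r(Y)\leq T$.
\end{sublemma}

\begin{proof}
We first note that $r(Z-X)\geq K+a$. If $R$ is non-empty, this holds
because $R\subseteq Z-X$. Otherwise it follows from $r(Z)>4K$ and
$r(X)\leq 3K-a$. Consequently both $Y\cup X$ and $Y-X$ are subsets of
$E-R$ whose complements have rank at least $K+a$.

The complement of $Y-X$ is $Z\cup X$. By Lemma~\ref{compare}(ii)
and~\eqref{finish},
\[
\la(Y\cup X)+\la(Y-X)<2J+(K+\Delta)+(K-3\Delta)\leq 2K.
\]
So Lemma~\ref{thin}(i) applies to $Y\cup X$ or to $Y-X$. In either
case $r(Y-X)<K+a$, and therefore $r(Y)\leq r(Y-X)+r(X)<4K=T$.
\end{proof}

We have $r(F)\geq 13K-a>3T$. Sublemmas~\ref{clean} and~\ref{sides}
thus allow us to apply Lemma~\ref{peel}. It gives a partition $(Y,Z)$
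of $F$ such that $R\subseteq Z$, $\sqcap(Y,Z)<J$, $r(Y)\leq T$, and
$Z$ is vertically $k$-connected. Since
\[
K+a\leq r(F)-T\leq r(Z)\leq r(F)<r(M),
\]
Lemma~\ref{closure} shows that $\cl_M(Z)$ is a vertically
$k$-connected proper flat of $M$ of rank at least $K+a$.

It remains to check that $Z\neq R$. Suppose that $Z=R$. Then
$Y\cup X=E-R$ and $X\cap Y=X\cap F$. By Lemma~\ref{compare}(i)
and~\eqref{finish},
\[
\la(E-R)<J+K-3\Delta<K.
\]
As $r(R)\geq K+a$, Lemma~\ref{thin}(i) gives
$r(M)-r(R)=\delta(E-R)\leq a$. This contradicts the hypothesis on $R$.
\end{proof}

We can now prove Theorem~\ref{main}, which we state again with the
value $f=13K$. By the choice of $t$, this value is
$O(a^2\tau^4k^2\log^4(\tau k))$.

\begin{theorem}[Main theorem]\label{mainagain}
Let $M$ be a vertically $13K$-connected matroid with no
$U_{a+1,b}$-minor. Then $M$ has a vertically $k$-connected proper flat
of codimension at most $a$. Every vertically $k$-connected proper flat
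of $M$ of rank at least $K+a$ is contained in such a flat.
\end{theorem}

\begin{proof}
By Lemma~\ref{grow} with $R=\emptyset$, there is a vertically
$k$-connected proper flat of rank at least $K+a$. Given any such flat,
let $R$ be a maximal vertically $k$-connected proper flat containing
it. If $R$ had codimension greater than $a$, then Lemma~\ref{grow}
would contradict its maximality.
\end{proof}

Taking $a=1$ and $b=q+2$, so that $\tau=q+1$, gives
Theorem~\ref{hyperplane}. We finish with the characterisation of
minor-closed classes.

\begin{proof}[Proof of Corollary~\ref{classes}]
Every uniform matroid is a minor of $U_{a+1,2a+2}$ for some $a\geq 1$.
Hence (i) implies (ii) by Theorem~\ref{main}. Conversely, suppose that
$\mathcal{M}$ contains every uniform matroid, and let $a$ be given.
For $n\geq a+2$, the matroid $U_{n,2n}$ is vertically $n$-connected.
Each of its proper flats of codimension at most $a$ is an independent
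set with at least two elements, and so is not vertically 2-connected.
Thus (ii) fails.
\end{proof}

\end{document}
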